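\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theoa}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\ga{\mathfrak a}\def\gb{\mathfrak b}\def\gg{\mathfrak g}\def\gh{\mathfrak h}
\def\gj{\mathfrak j}\def\gl{\mathfrak l}\def\gm{\mathfrak m}\def\gu{\mathfrak u}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cJ{\mathcal J}
\def\cU{\mathcal U}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\bc{\mathbf c}\def\la{\langle}\def\ra{\rangle}
\def\Ad{\operatorname{Ad}}\def\vol{\operatorname{vol}}
\def\re{\operatorname{Re}}\def\CT{\operatorname{CT}}

\title{Constant terms on a real spherical space\\ without $\cZ(\gg)$-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

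\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a unimodular real spherical space. Delorme, Kr\"otz and Souaifi attached constant terms $f_I$ to those tempered functions $f$ on $Z$ which are finite under the center of the enveloping algebra. We remove the finiteness hypothesis. The constant term has a unique continuous extension to all smooth tempered functions, and $f-f_I$ obeys an exponential bound in which no spectral data occur. The extension preserves polynomially weighted $L^2$-Sobolev spaces, and its adjoint preserves Harish-Chandra Schwartz spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A homogeneous space $Z=G/H$ of a real reductive group is real spherical if a minimal parabolic subgroup has an open orbit on it. Reductive groups and symmetric spaces are the classical examples. Harmonic analysis on $Z$ proceeds by comparison with simpler spaces $Z_I$ which model $Z$ at infinity, and the comparison is made through constant terms.

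Constant terms of tempered eigenfunctions go back to Harish-Chandra \cite{hc1,hc2} for groups and to Carmona \cite{carmona} for symmetric spaces. Delorme, Kr\"otz and Souaifi \cite{dks} constructed them on every unimodular real spherical space. Using the spectral gap theorem of \cite{kkos}, they made the approximation uniform in the infinitesimal character. Their theorem underlies the later Plancherel theory \cite{dkks,delorme}, and to our knowledge it is still the strongest result in this generality.

All of this concerns functions which are finite under the center $\cZ(\gg)$ of the enveloping algebra $\cU(\gg)$. Over a $p$-adic field, by contrast, the asymptotics maps of Sakellaridis and Venkatesh \cite{sv} apply to all smooth functions. Finding their archimedean counterpart is listed as an open question in \cite[Section 3.7]{bp}. In this paper we construct a counterpart for all \emph{tempered} functions.

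We now fix the setting. Let $G=\underline G(\R)$ with $\underline G$ connected reductive, let $H=\underline H(\R)$ for an algebraic $\R$-subgroup $\underline H$, and assume that $Z=G/H$ is unimodular and real spherical. Let $z_0$ be the base point and $P$ a minimal parabolic subgroup with $P\cdot z_0$ open. The local structure theorem provides an adapted parabolic subgroup $Q=LU\supset P$ and a vector group $A_Z=\exp\ga_Z$, whose dimension $r$ is the real rank of $Z$. We write $\rho=\rho_Q\in\ga_Z^*$. The set $S$ of spherical roots defines the cone $\ga_Z^-=\{Y\mid\alpha(Y)\le0,\ \alpha\in S\}$, and
$$Z=\Omega A_Z^-\cW\cdot z_0$$
with $A_Z^-=\exp\ga_Z^-$, a finite set $\cW\subset G$ and any large enough compact set $\Omega\subset G$.

For $I\subsetneq S$ put
$$\ga_I=\bigcap_{\alpha\in I}\ker\alpha,\qquad \beta_I(Y)=\max_{\alpha\in S\setminus I}\alpha(Y),\qquad \ga_I^{--}=\{X\in\ga_I\mid\beta_I(X)<0\}.$$
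The boundary degeneration is $Z_I=G/H_I$, where $H_I$ is the connected subgroup with Lie algebra $\gh_I=\lim_{t\to\infty}\Ad(\exp tX)\gh$, $X\in\ga_I^{--}$. It comes with a base point $z_{0,I}$, a finite set $\cW_I$, and the matching map ${\bf m}:\cW_I\to\cW$ of \cite[Section 2]{dks}.

Write $\la x\ra=(1+\|x\|^2)^{1/2}$. For real $N\ge0$ set
$$q_N(f)=\sup_{g\in\Omega,\,a\in A_Z^-,\,w\in\cW}a^{-\rho}\la\log a\ra^{-N}|f(gaw\cdot z_0)|.$$
The Fr\'echet space $C^\infty_{temp,N}(Z)$ consists of the smooth $f$ whose left derivatives satisfy $q_N(L_uf)<\infty$ for all $u\in\cU(\gg)$. It does not depend on $\Omega$. The inductive limit over $N$ is $C^\infty_{temp}(Z)$, and $\cA_{temp}(Z)$ is its subspace of $\cZ(\gg)$-finite functions.

The main theorem of \cite{dks} treats $f\in C^\infty_{temp,N}(Z)$ annihilated by an ideal $\cJ\subset\cZ(\gg)$ of finite codimension. It yields $f_I\in C^\infty_{temp,N+N_\cJ}(Z_I)$ and an exponential bound for $f-f_I$. The shift $N_\cJ$ and the bound depend on $\cJ$, and are shown to be uniform over the ideals of codimension one. Our main result dispenses with $\cJ$.

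\begin{theoa}\label{main}
Let $I\subsetneq S$. There is a unique continuous $G$-equivariant linear map
$$\CT_I:C^\infty_{temp}(Z)\to C^\infty_{temp}(Z_I),\qquad f\mapsto f_I,$$
such that, for all $f$ and all $X\in\ga_I^{--}$,
\begin{equation}\label{limit}\tag{1}
\lim_{t\to+\infty}e^{-t\rho(X)}\big(f(\exp(tX)\cdot z_0)-f_I(\exp(tX)\cdot z_{0,I})\big)=0.
\end{equation}
There are $\varepsilon>0$ and $n\in\N$, depending only on $Z$, such that the following hold for all $N\ge0$.
\begin{enumerate}
\item[(i)] $\CT_I$ maps $C^\infty_{temp,N}(Z)$ continuously into $C^\infty_{temp,N+r/2}(Z_I)$.
\item[(ii)] There is a continuous semi-norm $p$ on $C^\infty_{temp,N}(Z)$ such that
$$a^{-\rho}\big|f(gaw\cdot z_0)-f_I(gaw_I\cdot z_{0,I})\big|\le e^{\varepsilon\beta_I(\log a)}\la\log a\ra^Np(f)$$
for all $f\in C^\infty_{temp,N}(Z)$, $g\in\Omega$, $a\in A_Z^-$, $w_I\in\cW_I$ and $w={\bf m}(w_I)$.
\item[(iii)] On $\cA_{temp}(Z)$ the map $\CT_I$ is the constant term of \cite{dks}, and one can take $N_\cJ=0$. More precisely, for each continuous semi-norm $q$ on $C^\infty_{temp,N}(Z_I)$ there is one, $p$, on $C^\infty_{temp,N}(Z)$ such that
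$$q(f_I)\le 2^{nd}d^Np(f)$$
for all $d\ge1$ and all $f\in C^\infty_{temp,N}(Z)$ annihilated by an ideal of codimension $d$.
\end{enumerate}
\end{theoa}

\begin{rem}
(a) Taking $a=a_Z\exp(tX)$ in (ii), with $X$ in a compact subset of $\ga_I^{--}$, gives the approximation of \cite[Theorems 5.9 and 7.10]{dks}, now with one exponent and one semi-norm for all ideals of all codimensions. The case $I=S$ is omitted because there $f_S=f$.

(b) The map $\CT_I$ does not in general extend continuously to functions of moderate growth. On $Z=\mathrm{SL}(2,\R)/\mathrm{SO}(2)$ the spherical functions $\phi_\lambda$ form an entire family of such functions. For imaginary $\lambda\ne0$, the constant term of $\phi_\lambda$ takes the value $c(\lambda)+c(-\lambda)$ at the base point, where $c(\lambda)=\Gamma(\lambda)/(\sqrt\pi\,\Gamma(\lambda+\frac12))$. This expression has a pole at $\lambda=1$.
\end{rem}

We do not know whether the shift $r/2$ in (i) is necessary. It disappears when growth is measured in $L^2$. Let $\omega$ be a continuous function on $Z$ with $\omega(gaw\cdot z_0)\asymp\la\log a\ra$. For $N\in\R$ put $L^2_N(Z)=\omega^NL^2(Z)$, and let $L^2_N(Z)^\infty$ be the Fr\'echet space of smooth functions with all left derivatives in $L^2_N(Z)$. The intersection of the $L^2_N(Z)^\infty$ is the Harish-Chandra Schwartz space $\cC(Z)$ of \cite{bernstein,kkss}.

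\begin{theoa}\label{hilbert}
Let $I\subsetneq S$ and $N\ge0$.
\begin{enumerate}
\item[(i)] $\CT_I$ maps $L^2_N(Z)^\infty$ continuously into $L^2_N(Z_I)^\infty$. Its restriction to $L^2(Z)^\infty$ extends to a bounded operator $L^2(Z)\to L^2(Z_I)$.
\item[(ii)] The adjoint $\iota_I$ of this operator maps $L^2_{-N}(Z_I)^\infty$ continuously into $L^2_{-N}(Z)^\infty$. In particular, it maps $\cC(Z_I)$ continuously into $\cC(Z)$.
\end{enumerate}
\end{theoa}

Adjoints of constant terms are known as Bernstein morphisms. They were constructed on $L^2$ in \cite{sv,dkks}, so the case $N=0$ is essentially known, and the new content lies in $N>0$. Statements about Schwartz spaces were available for wave packets on groups and symmetric spaces \cite{hc2,bcd}, for $\mathrm{SL}(2,\R)$ in connection with second adjointness \cite{ch}, and for a class of $p$-adic spherical varieties \cite{dhs}.

A tempered function is in general a distribution on the spectrum rather than a measure. Hence Theorem \ref{main} is not obtained by integrating the uniform bound of \cite{dks}. Instead we first construct $f_I$ for $f\in L^2(Z)^\infty$, and then show that its value at a point depends only weakly on the values of $f$ far away.

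From \cite{dks} we take the geometry at infinity, the degeneration of invariant differential operators, and the lattice property of the spectrum. The analytic tools are adapted from classical ones. We solve a differential equation with operator coefficients by shifting a contour, as in \cite{an}. We transport bounds from $t=+\infty$ to all $t$ by the recurrence behind Tur\'an's inequalities for exponential sums \cite{turan}. The localization combines finite propagation speed \cite{chernoff,cgt} with polynomial approximation of an inverse, as in \cite{dms}. Finally, the idea of bounding an $L^2$-norm on $Z_I$ by translation to infinity is Bernstein's, see \cite[Section 11]{sv}.

\section{Notation}\label{sect-not}

This section lists the results that we import. Statements of \cite{dks} are numbered as in its arXiv version.

A \emph{ball} is a compact symmetric neighborhood of $1$ in $G$. We take for $\Omega$ a ball which is large enough for both $Z$ and $Z_I$. The left regular actions of $g\in G$, $u\in\cU(\gg)$ and $\phi\in C_c(G)$ are $L_g$, $L_u$ and $L_\phi$. The right derivative of $F\in C^\infty(G)$ is written $uF$. For $u\in\cZ(\gg)$ it descends to $Z$.

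Let $\ga$ be a maximal split subspace of $\gl\cap\mathfrak p$, with centralizer $\gm+\ga$, and let $\mathfrak t\subset\gm$ be a maximal torus. Then $\gj=\ga+\mathfrak t$ is a Cartan subalgebra. Let $W$ be the Weyl group of $\gj_\C$ and $n=|W|$. Real parts in $\gj_\C^*$ refer to $\gj_\R=\ga+i\mathfrak t$, and rationality refers to the character lattice. Through the Harish-Chandra isomorphism we regard $\zeta\in\cZ(\gg)$ as a $W$-invariant polynomial $\zeta(\Lambda)$ on $\gj_\C^*$. We realize $\ga_Z=\ga/\ga\cap\gh$ as a rational subspace of $\ga$ which is central in $\gl$. The elements of $S$ are rational and linearly independent.

\subsection{Geometry at infinity}

\begin{enumerate}
\item[(G1)] One has $1\in\cW$, and each $w\in\cW$ lies in $\exp(i\ga_Z)\underline H(\C)$ \cite[Lemma 1.7]{dks}.
\item[(G2)] For each ball $B$, $\vol(Baw\cdot z_0)\asymp a^{-2\rho}$ for $a\in A_Z^-$, $w\in\cW$ \cite[Proposition 4.3]{kkss}.
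\item[(G3)] There are a basis $\lambda_1,\dots,\lambda_r$ of $\ga_Z^*$ and $H$-fixed vectors $v_i$ in finite dimensional representations of $G$ such that $\|aw\cdot v_i\|\asymp a^{\lambda_i}$ for $a\in A_Z^-$, $w\in\cW$. See \cite[Lemma 3.1 and proof of Proposition 3.2]{kkss}, which apply since $Z$ is quasi-affine \cite[Lemma 4.4]{dks}.
\end{enumerate}
The space $Z_I$ is a finite cover of an algebraic unimodular real spherical space with the same $Q$ and $A_Z$, and with cone $\ga_{Z_I}^-=\{Y\mid\alpha(Y)\le0,\ \alpha\in I\}$. The polar decomposition, (G2) and (G3) hold for it as well. We normalize $\cW_I$ as in \cite[Remark 2.2(a)]{dks}. Then $1\in\cW_I$, ${\bf m}(1)=1$, and:
\begin{enumerate}
\item[(G4)] $\exp(X)w_I\cdot z_{0,I}=w_I\exp(X)\cdot z_{0,I}$ for $X\in\ga_I$, $w_I\in\cW_I$ \cite[Lemma 3.5]{kks}.
\item[(G5)] If $X\in\ga_I^{--}$ and $w={\bf m}(w_I)$, there are $g_t\in G$ with $g_t\to1$ as $t\to+\infty$ and $\exp(tX)w\cdot z_0=g_tw_I\exp(tX)\cdot z_0$ for large $t$ \cite[Section 2.2]{dks}.
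\end{enumerate}

\subsection{Invariant differential operators}

Put $\gb=\ga+\gm+\gu$. Then $\gg=\gb+\gh_I$ and $\gb\cap\gh_I=\gb\cap\gh$, and $\gh_\emptyset$ contains the opposite nilradical $\bar\gu$. Theorem C.5 in Beuzart-Plessis' appendix to \cite{dks}, applied to $Z$ and to $Z_I$, gives the following.
\begin{enumerate}
\item[(D1)] Each $\zeta\in\cZ(\gg)$ has representatives $\zeta'\in\cU(\gb)$ modulo $\cU(\gg)\gh$ and $\zeta''\in\cU(\gb)$ modulo $\cU(\gg)\gh_I$ such that the $\ga_Z$-weights of $\zeta'-\zeta''$ are $\le0$ on $\ga_Z^-$ and $<0$ on $\ga_I^{--}$.
\item[(D2)] There is an injective morphism $\mathbb D(Z_I)\to\mathbb D(Z_\emptyset)$ of algebras of invariant differential operators, compatible with $\cZ(\gg)$ and $S(\ga_I)$. Thus an element of $S(\ga_I)\cZ(\gg)$ which lies in $\cU(\gg)\gh_\emptyset$ lies in $\cU(\gg)\gh_I$.
\end{enumerate}

\subsection{The spectrum of $L^2(Z)$}

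\begin{enumerate}
\item[(S1)] In the Plancherel decomposition $L^2(Z)=\int_{\widehat G}\mathcal M_\pi\otimes\cH_\pi\,d\mu(\pi)$, the generalized matrix coefficients attached to $\mathcal M_\pi\otimes\cH_\pi^\infty$ lie in $\cA_{temp}(Z)$ for almost all $\pi$. The $\pi$-component of $F\in\cC(Z)$ is obtained by pairing $F$ with them. See \cite{bernstein} and \cite[Section 5]{kkss}.
\item[(S2)] There is a $W$-stable rational lattice $\Xi\subset\gj_\R^*$ such that $\re\Lambda\in\Xi$ whenever a nonzero $f\in\cA_{temp}(Z)$ satisfies $\zeta f=\zeta(\Lambda)f$ for all $\zeta\in\cZ(\gg)$. This is \cite[Lemma 7.8]{dks}, which rests on \cite[Theorem 1.1]{kkos}.
\end{enumerate}
We enlarge $\Xi$ so that it contains the roots. Let $\zeta\mapsto\zeta(\Lambda_\pi)$ be the action of $\cZ(\gg)$ on the $\pi$-component of $L^2(Z)$. Then $\re\Lambda_\pi\in\Xi$ for almost all $\pi$.

\section{Tempered functions and the space $L^2(Z)^\infty$}

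Here we set up the cut-off functions which reduce tempered functions to square integrable ones, and the functional calculus on $\cH^\infty:=L^2(Z)^\infty$.

\subsection{A smooth Cartan projection}

Using Euclidean norms in (G3), define $\bc:Z\to\ga_Z$ by $\lambda_i(\bc(g\cdot z_0))=\log\|g\cdot v_i\|$. For every ball $B$ there is a constant $C$ with
\begin{equation}\label{cartan}
\|\bc(gaw\cdot z_0)-\log a\|\le C\qquad(g\in B,\ a\in A_Z^-,\ w\in\cW).
\end{equation}
In particular $\bc$ is proper. For $u\in\gg\,\cU(\gg)$ the derivative $L_u\bc$ is bounded, because its coordinates are continuous functions of $g\cdot v_i$ which are homogeneous of degree $0$. We take $\omega=\la\bc\ra$, so that each $L_u\omega^N$ is $O(\omega^N)$, and we put
$$Z(x,R)=\{z\in Z\mid\|\bc(z)-x\|<R\}\qquad(x\in\ga_Z,\ R\ge0).$$

For a ball $B$, a measurable $F\ge0$ and $z\in Z$ one has
\begin{align}
\vol(Bz)\int_BF(gz)\,dg&\le\vol(B^2)\int_{B^3z}F,\label{loc1}\\
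\vol(B)\int_{Bz}F&\le\vol(B^2z)\int_{B^3}F(gz)\,dg.\label{loc2}
\end{align}
For the first, integrate $\int_BF(gz)\,dg\le\int_{B^2}F(gy)\,dg$ over $y\in Bz$. For the second, integrate $\int_BF(gy)\,dg\le\int_{B^3}F(gz)\,dg$ over $y\in B^2z$. As in \cite[Section 3.4]{bernstein}, the Sobolev lemma on $G$, \eqref{loc1} and (G2) give continuous inclusions
\begin{equation}\label{sobolev}
L^2_N(Z)^\infty\subset C^\infty_{temp,N}(Z)\qquad(N\ge0).
\end{equation}
This subsection applies equally to $Z_I$.

\subsection{Multipliers}

Choose a basis $(Y_i)$ of $\gg$, scaled so that $\sum_i\|L_{Y_i}\bc\|^2\le1$, and let $\Delta=-\sum_iL_{Y_i}^2$. By \cite{nelson}, $\Delta$ is essentially self-adjoint on $\cH^\infty$, and the norms
$$\|f\|_k=\|(1+\Delta)^{k/2}f\|_{L^2(Z)}\qquad(k=0,1,2,\dots)$$
define the topology of $\cH^\infty$. For a linear form $\xi$ on $\cH^\infty$, let $\|\xi\|_{-k}\in[0,\infty]$ be the dual norm.

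The formula $|df|^2=\sum_i|L_{Y_i}f|^2$ defines a Riemannian metric on $Z$ for which $\bc$ is $1$-Lipschitz. This metric is complete since $\bc$ is proper, and $\Delta$ is its Laplacian with respect to the invariant measure. Finite propagation speed \cite{chernoff,cgt} therefore gives
\begin{equation}\label{speed}
f=0\text{ on }Z(x,R)\quad\Longrightarrow\quad\cos(\tau\sqrt\Delta)f=0\text{ on }Z(x,R-|\tau|).
\end{equation}

The central spectral measure of $L^2(Z)$ commutes with $G$, hence with $\Delta$. So there is a joint spectral measure on the set of pairs $(\pi,y)\in\widehat G\times[0,\infty)$, where $y$ stands for $\sqrt\Delta$. A \emph{multiplier} is an essentially bounded measurable function of $(\pi,y)$. It acts on $\cH^\infty$, and its norm with respect to each $\|\cdot\|_k$ is at most its essential supremum. Multipliers depending only on $\pi$ commute with $G$ and $\cU(\gg)$.

\subsection{Cut-offs and density}

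Fix $\varphi\in C_c^\infty(\ga_Z)$, supported in $\{\|Y\|<2\}$ and equal to $1$ on $\{\|Y\|\le1\}$. For $R\ge1$ put $\varphi_{x,R}=\varphi((\bc-x)/R)\in C_c^\infty(Z)$.

\begin{lem}\label{cutoff}
Let $N\ge0$.
\begin{enumerate}
\item[(i)] For each $k$ there is a continuous semi-norm $p$ on $C^\infty_{temp,N}(Z)$ with
$$\|\varphi_{x,R}f\|_k\le R^{r/2}(R+\|x\|)^Np(f)\qquad(x\in\ga_Z,\ R\ge1).$$
\item[(ii)] The operators $f\mapsto\varphi_{0,R}f$ on $C^\infty_{temp,N}(Z)$ are equicontinuous, and $\varphi_{0,R}f\to f$ in $C^\infty_{temp,N+1}(Z)$ as $R\to\infty$. If $f\in L^2_N(Z)^\infty$, the convergence holds in that space.
\end{enumerate}
\end{lem}

\begin{proof}
Each left derivative of $\varphi_{x,R}$ is bounded uniformly in $x$ and $R$. This gives (ii) by the Leibniz rule.

For (i), take a maximal $1$-separated subset of $\ga_Z^-$. By \eqref{cartan}, $Z(x,2R)$ is covered by $O(R^r)$ sets $B\exp(Y)w\cdot z_0$, where $B$ is a fixed ball, $Y$ lies in that subset and $\|Y-x\|\le CR$. By (G2), the $L^2$-norm of $L_uf$ on each of them is at most $(R+\|x\|)^Np(f)$.
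\end{proof}

Summing (i) over dyadic shells shows that $C^\infty_{temp,N}(Z)\subset L^2_{N'}(Z)^\infty$ for $N'>N+r/2$.

\begin{lem}\label{dense}
$\cA_{temp}(Z)$ is dense in $C^\infty_{temp}(Z)$.
\end{lem}

\begin{proof}
Let $\ell$ be a continuous linear form vanishing on $\cA_{temp}(Z)$, and let $\phi\in C_c^\infty(G)$. The operator $L_\phi$ maps each $L^2_N(Z)$ continuously into $L^2_N(Z)^\infty$. By \eqref{sobolev}, $\ell(L_\phi f)=\int_Zf\overline F$ for some $F\in\bigcap_NL^2_{-N}(Z)$. Replacing $\phi$ by its derivatives shows that $F\in\cC(Z)$. As $L_\phi$ preserves $\cA_{temp}(Z)$, the function $F$ is orthogonal to this space, so $F=0$ by (S1). Letting $\phi$ run through a Dirac sequence gives $\ell=0$.
\end{proof}

\section{An ordinary differential equation with coefficients in $\cZ(\gg)$}

In this section we construct the constant term on $\cH^\infty$. From now on $I\subsetneq S$ is fixed. By rationality we can, and do, fix $X\in\ga_I^{--}$ and $\varepsilon_I>0$ with
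\begin{equation}\label{choiceX}
\Xi(X)\subset\Z,\qquad\alpha(X)=-1/\varepsilon_I\quad(\alpha\in S\setminus I).
\end{equation}

\subsection{Algebraic preliminaries}

Define a monic polynomial $D(s)=\sum_{j=0}^n\zeta_js^j\in\cZ(\gg)[s]$ by
$$D(s)(\Lambda)=\prod_{\sigma\in W}\big(s-\Lambda(\sigma X)\big),$$
and put $D_\pi(s)=D(s)(\Lambda_\pi)$. For almost all $\pi$ the roots of $D_\pi$ have integral real parts. Hence, for $\re s\notin\Z$, the operator $D(s)$ on $\cH^\infty$ is invertible. Its inverse is the multiplier $D_\pi(s)^{-1}$, of norm at most $\operatorname{dist}(\re s,\Z)^{-n}$.

\begin{lem}\label{algebra}
Let $E=\sum_j(X-\rho(X))^j\zeta_j\in\cU(\gg)$.
\begin{enumerate}
\item[(i)] $E\in\cU(\gg)\gh_I$.
\item[(ii)] For $w\in\cW$, $E$ is congruent modulo $\cU(\gg)\Ad(w)\gh$ to a finite sum of $\ga_Z$-weight vectors $u_\nu$, whose weights $\nu$ satisfy $\nu\le0$ on $\ga_Z^-$ and $\nu(X)\le-1$.
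\end{enumerate}
\end{lem}

\begin{proof}
(i) Modulo $\cU(\gg)\bar\gu$, each $\zeta_j$ is congruent to an element of $\cZ(\gl)$. So $E$ is congruent to some $E'\in\cZ(\gl)$. Choose positive roots for $\gj_\C$ containing those of $\gu$, with half sum $\rho_\gj$. As $X$ is central in $\gl$, we have $\rho_\gj(X)=\rho(X)$. On a lowest weight vector of weight $\Lambda+\rho_\gj$ in a $\gg_\C$-module, $E$ and $E'$ therefore act by $\prod_\sigma(\Lambda(X)-\Lambda(\sigma X))=0$. Since $\Lambda$ is arbitrary and the Harish-Chandra homomorphism of $\gl$ is injective, $E'=0$. Thus $E\in\cU(\gg)\gh_\emptyset$, and (D2) applies.

(ii) By (i) and the Poincar\'e--Birkhoff--Witt theorem,
$$\sum_j(X-\rho(X))^j\zeta_j''\in\cU(\gb)\cap\cU(\gg)\gh_I=\cU(\gb)(\gb\cap\gh).$$
Hence $E\equiv\sum_j(X-\rho(X))^j(\zeta_j'-\zeta_j'')$ modulo $\cU(\gg)\gh$. The weights which occur are sums of roots, so they are integral at $X$. Now (D1) gives the claim for $w=1$. In general write $w\in\tau\underline H(\C)$ with $\tau\in\exp(i\ga_Z)$, and apply $\Ad(\tau)$. It fixes $E$, rescales weight vectors, and maps $\gh_\C$ to $\Ad(w)\gh_\C$.
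\end{proof}

\subsection{The equation along a ray}

For $\gamma=(g,a,w)\in\Omega\times A_Z^-\times\cW$ put $a_t=a\exp(tX)$ and
$$\eta_t(f)=\eta^\gamma_t(f)=a_t^{-\rho}f(ga_tw\cdot z_0)\qquad(t\ge0).$$
\emph{Convention.} The constants $C,c>0$ and the Sobolev index $k$ may change from line to line. They never depend on $\gamma$, on $f$, or on the variables $s,t,h,R,T$ below.

By \eqref{sobolev}, each $t$-derivative of $\eta_t$ is bounded in some norm $\|\cdot\|_{-k}$. Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $f\in\cH^\infty$ set
\begin{equation}\label{ode}
\psi_t(f)=\sum_{j=0}^n\partial_t^j\big(\chi(t)\eta_t(\zeta_jf)\big),\qquad\widehat\psi_s(f)=\int_0^\infty e^{-st}\psi_t(f)\,dt.
\end{equation}

\begin{lem}\label{psi}
The family $\widehat\psi_s$ is holomorphic on $\re s>-1$ for some norm $\|\cdot\|_{-k}$. Let $0<\theta<1$. If $R\ge0$ and $f\in\cH^\infty$ vanishes on $Z(\log a,R)$, then
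$$|\widehat\psi_s(f)|\le C\la s\ra^{-2}e^{-cR}\|f\|_k\qquad(|\re s|\le\theta).$$
\end{lem}

\begin{proof}
Put $f^w(x)=f(xw\cdot z_0)$ for $x\in G$, and let $u\mapsto\check u$ be the principal anti-automorphism of $\cU(\gg)$. For $t\ge1$, Lemma \ref{algebra}(ii) gives
$$\psi_t(f)=a_t^{-\rho}(Ef^w)(ga_t)=\sum_\nu a_t^\nu\,\eta_t\big(L_{\Ad(g)\check u_\nu}f\big).$$
Here $a_t^\nu\le e^{-t}$. Hence $\|\psi_t\|_{-k}+\|\partial_t^2\psi_t\|_{-k}\le Ce^{-t}$ for all $t\ge0$, which proves holomorphy. If $f$ vanishes on $Z(\log a,R)$, then \eqref{cartan} shows that $\psi_t(f)=0$ as long as $C+t\|X\|<R$. Two integrations by parts finish the proof.
\end{proof}

\subsection{Waves}

For $h>0$ define multipliers $m_j(h)$, depending only on $\pi$, by
$$\prod_\lambda\big(1-e^{h(s-\lambda)}\big)=1-\sum_{j=1}^nm_j(h)e^{jhs}.$$
The product is over the purely imaginary roots $\lambda$ of $D_\pi$, counted with multiplicity. Thus $|m_j(h)|\le\binom nj$. We call a family $(\xi_t)_{t\in\R}$ of linear forms on $\cH^\infty$ a \emph{wave} if
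\begin{equation}\label{wave}
\xi_t(f)=\sum_{j=1}^n\xi_{t+jh}\big(m_j(h)f\big)\qquad(t\in\R,\ h>0).
\end{equation}
Waves form a vector space which is stable under translation in $t$ and under composition with $L_g$ and $L_u$. Letting $h\to\infty$ in \eqref{wave} gives
\begin{equation}\label{turan}
\sup_{t\in\R}\|\xi_t\|_{-k}\le2^n\limsup_{t\to+\infty}\|\xi_t\|_{-k}.
\end{equation}
Call two families \emph{asymptotic} if their difference tends to $0$ in some norm $\|\cdot\|_{-k}$ as $t\to+\infty$. By \eqref{turan}, asymptotic waves are equal.

\begin{prop}\label{exist}
There is a unique wave $\xi=\xi^\gamma$ asymptotic to $\eta^\gamma$. For every $0<\theta<1$ it is given by
\begin{equation}\label{contour}
\xi_t(f)=\frac1{2\pi i}\Big(\int_{\re s=\theta}-\int_{\re s=-\theta}\Big)e^{st}\,\widehat\psi_s\big(D(s)^{-1}f\big)\,ds,
\end{equation}
and it satisfies
\begin{equation}\label{basic}
\|\xi_t\|_{-k}\le C\quad(t\in\R),\qquad\|\eta_t-\xi_t\|_{-k}\le Ce^{-\theta t}\quad(t\ge0).
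\end{equation}
\end{prop}

\begin{proof}
Define $\xi$ by \eqref{contour}. The integrals converge by Lemma \ref{psi} with $R=0$. For $\re s=\theta$ let $\widehat\eta_s$ be the Laplace transform of $\chi(t)\eta_t$. By \eqref{ode}, $\widehat\eta_s(D(s)f)=\widehat\psi_s(f)$, so $\widehat\eta_s(f)=\widehat\psi_s(D(s)^{-1}f)$. By Fourier inversion, the line $\re s=\theta$ contributes $\chi(t)\eta_t(f)$ to \eqref{contour}. The other line contributes $O(e^{-\theta t}\|f\|_k)$. This proves the second bound in \eqref{basic}.

The difference of the two sides of \eqref{wave} is given by \eqref{contour} with $D(s)^{-1}$ replaced by the multiplier
$$D_\pi(s)^{-1}\prod_\lambda\big(1-e^{h(s-\lambda)}\big).$$
On the strip $|\re s|<1$, an imaginary root $\lambda$ contributes the holomorphic factor $(1-e^{h(s-\lambda)})/(s-\lambda)$, of modulus at most $he^h$. Any other root contributes a holomorphic factor of modulus at most $(1-|\re s|)^{-1}$. These bounds are uniform in $\pi$. So the multiplier is holomorphic in operator norm and bounded on $|\re s|\le\theta$. By Lemma \ref{psi} and Cauchy's theorem, the difference vanishes.

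Thus $\xi$ is a wave. Its uniqueness, its independence of $\theta$ and the first bound in \eqref{basic} follow from \eqref{turan}.
\end{proof}

Let $\mathbf 1$ be the triple $(1,1,1)$. For $f\in\cH^\infty$ define a smooth function on $G$ by
$$f_I(x)=\xi_0^{\mathbf 1}(L_x^{-1}f).$$
The map $f\mapsto f_I$ is $G$-equivariant.

\begin{prop}\label{consistent}
The function $f_I$ is right $H_I$-invariant. If $\gamma=(g,a,w)$ with $w={\bf m}(w_I)$, then
$$\xi_t^\gamma(f)=a_t^{-\rho}f_I(ga_tw_I\cdot z_{0,I})\qquad(t\in\R).$$
\end{prop}

\begin{proof}
Let $Y\in\gh_I$ and choose $Y_t\in\Ad(\exp tX)\gh$ with $Y_t\to Y$. Then $\eta_t^{\mathbf 1}\circ L_Y=\eta_t^{\mathbf 1}\circ L_{Y-Y_t}$ is asymptotic to $0$. So the wave $\xi_t^{\mathbf 1}\circ L_Y$ vanishes. As $H_I$ is connected, $f_I$ is $H_I$-invariant.

For $\tau\in\R$ and large $t$ we have $\eta^{\mathbf 1}_{t+\tau}=e^{-\tau\rho(X)}\eta_t^{\mathbf 1}\circ L_{\exp\tau X}^{-1}$. By uniqueness, $\xi^{\mathbf 1}$ satisfies the same relation for all $t$. At $t=0$ it reads $\xi_\tau^{\mathbf 1}(f)=e^{-\tau\rho(X)}f_I(\exp\tau X)$.

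Finally, (G5) gives $\eta_t^\gamma=a^{-\rho}\eta_t^{\mathbf 1}\circ L_{gag_tw_I}^{-1}$ for large $t$. Since $g_t\to1$, the mean value theorem shows that this family is asymptotic to $a^{-\rho}\eta_t^{\mathbf 1}\circ L_{gaw_I}^{-1}$. Hence
$$\xi_t^\gamma(f)=a^{-\rho}\xi_t^{\mathbf 1}(L_{gaw_I}^{-1}f)=a_t^{-\rho}f_I(gaw_I\exp tX),$$
and we conclude with (G4).
\end{proof}

\section{Propagation estimates}

The next proposition allows us to leave $L^2(Z)$. It says that $\xi_t$ is concentrated within distance $O(\la t\ra)$ of the starting point of the ray, for negative as well as positive $t$.

\begin{prop}\label{propagate}
Let $m\in\N$ and $0<\theta<1$. There are $C$ and $k$ such that, if $R\ge0$ and $f\in\cH^\infty$ vanishes on $Z(\log a,R)$, then
\begin{align}
|\xi_t(f)|&\le C\,(1+R/\la t\ra)^{-m}\|f\|_k&&(t\in\R),\label{prop1}\\
|\eta_t(f)-\xi_t(f)|&\le Ce^{-\theta t}(1+R)^{-m}\|f\|_k&&(t\ge0).\label{prop2}
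\end{align}
\end{prop}

We prepare the proof with a splitting into low and high frequencies.

\begin{lem}\label{split}
Let $m\in\N$. There are $C_0,C,k$ and, for all $T\ge1$ and $R\ge C_0T$, a multiplier $\Pi=\Pi_{R,T}$ such that:
\begin{enumerate}
\item[(i)] $\|f-\Pi f\|_l\le C(R/T)^{-m}\|f\|_{l+k}$ for all $f\in\cH^\infty$ and $l\ge0$;
\item[(ii)] $|\xi^\gamma_t(\Pi f)|\le CR^{-m}\|f\|_k$ whenever $|t|\le T$ and $f\in\cH^\infty$ vanishes on $Z(\log a,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $\re s=\pm\frac12$. There is $k_0\ge1$ with $\|\zeta_jf\|_0\le C\|f\|_{k_0}$ for all $j$. Hence, for almost all $(\pi,y)$, the coefficients of the monic polynomial $D_\pi$ are bounded by $C\la y\ra^{k_0}$, and so are its roots $\lambda$. Since also $|s-\lambda|\ge\frac12$, we get $c\la y\ra^{-k_0}\le|s-\lambda|/\la s\ra\le C\la y\ra^{k_0}$. With $\kappa=2nk_0$, this gives
\begin{equation}\label{size}
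c\la y\ra^{-\kappa}\le\la s\ra^{-2n}|D_\pi(s)|^2\le C\la y\ra^\kappa.
\end{equation}

Fix an even Schwartz function $b$ on $\R$ with $0\le b\le1$, $b(0)=1$ and Fourier transform supported in $[-1,1]$. Put
$$M=(R/T)^{1/(4\kappa)},\qquad d=\lfloor R/4\rfloor,\qquad\mathsf B=b(y/M).$$
We take $C_0\ge8$, so that $M\ge1$ and $d\ge R/8$. By \eqref{speed} and Fourier inversion, $\mathsf B$ maps functions vanishing on $Z(x,R')$ to functions vanishing on $Z(x,R'-1)$. Define
$$\Pi=P_d(\mathsf B),\qquad P_d(v)=\sum_{d/2\le i\le d}\binom di v^i(1-v)^{d-i}.$$
For $v\in[0,1]$ one has
\begin{equation}\label{binom}
0\le P_d(v)\le(4v)^{d/2},\qquad0\le1-P_d(v)\le(4(1-v))^{d/2}.
\end{equation}

(i) Let $j=4\kappa m$. For large $C_0$ we have $d\ge2j$. As $1-\Pi\le1$, we get from \eqref{binom}
$$0\le1-\Pi\le(4(1-\mathsf B))^j\le C(y/M)^j=C(R/T)^{-m}y^j.$$

(ii) Consider
$$\mathsf A_s=c_0M^{-\kappa}\la s\ra^{-2n}|D_\pi(s)|^2\,\mathsf B.$$
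By \eqref{size} and the rapid decay of $b$, a small fixed $c_0>0$ ensures $0\le\mathsf A_s\le1$. Where $\mathsf B\ge\frac1{16}$ we have $\la y\ra\le CM$, hence $\mathsf A_s\ge cM^{-2\kappa}$. Where $\mathsf B<\frac1{16}$ we have $\Pi\le2^{-d}$ by \eqref{binom}. Since $dM^{-2\kappa}\ge\sqrt{RT}/8$, it follows that
\begin{equation}\label{small}
0\le(1-\mathsf A_s)^d\,\Pi\le e^{-c\sqrt{RT}}.
\end{equation}
Write
$$D(s)^{-1}\Pi=\mathsf F_s+D(s)^{-1}(1-\mathsf A_s)^d\,\Pi,\qquad\mathsf F_s=D(s)^{-1}\big(1-(1-\mathsf A_s)^d\big)\Pi.$$
The multiplier $\mathsf F_s$ has norm at most $2^n$. Now $\mathsf A_s$ is a constant multiple of $D(s)D(s)^*\mathsf B$, where the formal adjoint $D(s)^*$ lies in $\cZ(\gg)$. So the inverse cancels, and $\mathsf F_s$ is a polynomial of degree at most $2d$ in $\mathsf B$ with coefficients in $\cZ(\gg)$. Differential operators do not enlarge supports, and $2d\le R/2$. Hence $\mathsf F_sf$ vanishes on $Z(\log a,R/2)$.

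Lemma \ref{psi} and \eqref{small} now yield
$$|\widehat\psi_s(D(s)^{-1}\Pi f)|\le C\la s\ra^{-2}\big(e^{-cR}+e^{-c\sqrt{RT}}\big)\|f\|_k.$$
Insert this in \eqref{contour} with $\theta=\frac12$. For $|t|\le T$ we obtain $|\xi_t(\Pi f)|\le Ce^{T/2-c\sqrt{RT}}\|f\|_k$, where $c$ does not depend on $C_0$. If $C_0\ge c^{-2}$, the exponent is at most $-\frac c2\sqrt R$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propagate}]
Put $T=\la t\ra$. If $R<C_0T$, then \eqref{prop1} follows from \eqref{basic}. Otherwise write $f=(f-\Pi f)+\Pi f$. Use \eqref{basic} and Lemma \ref{split}(i) for the first term, and Lemma \ref{split}(ii) for the second.

For $t\ge0$ the bound \eqref{prop1} also holds for $\eta_t$, because $\eta_t(f)=0$ when $R>C\la t\ra$. Together with \eqref{basic} this gives, for any $\theta'\in(\theta,1)$ and any $m'$,
$$|\eta_t(f)-\xi_t(f)|\le C\min\big(e^{-\theta't},\ \la t\ra^{m'}(1+R)^{-m'}\big)\|f\|_k.$$
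Bound the minimum by the geometric mean with weights $1-m/m'$ and $m/m'$. For large $m'$ this proves \eqref{prop2}.
\end{proof}

\section{Definition and properties of the constant term}

We now extend $f\mapsto f_I$ to all tempered functions and prove Theorem \ref{main}. Transitivity will follow from uniqueness.

\subsection{Constant term approximation}

Every point of the cone of $Z_I$ lies on one of our rays, prolonged to negative times. Indeed, for $Y\in\ga_{Z_I}^-$ put $t=-\varepsilon_I\beta_I(Y)$ and $a=\exp(Y-tX)$. By \eqref{choiceX},
\begin{equation}\label{rays}
\exp Y=a_t,\qquad a\in A_Z^-,\qquad|t|+\|\log a\|\le C\|Y\|,
\end{equation}
and $t\ge0$ if and only if $Y\in\ga_Z^-$.

Let first $f\in C_c^\infty(Z)$. For $x\in\ga_Z$ and $T\ge1$ we have a finite decomposition
\begin{equation}\label{dyadic}
f=\sum_{i\ge0}f^{(i)},\qquad f^{(0)}=\varphi_{x,T}f,\qquad f^{(i)}=(\varphi_{x,2^iT}-\varphi_{x,2^{i-1}T})f\quad(i\ge1).
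\end{equation}
For $i\ge1$ the function $f^{(i)}$ vanishes on $Z(x,2^{i-1}T)$. Let $p$ denote varying continuous semi-norms on $C^\infty_{temp,N}(Z)$. By Lemma \ref{cutoff}(i),
$$\|f^{(i)}\|_k\le2^{i(N+r/2)}T^{r/2}(T+\|x\|)^Np(f).$$
Take $x=\log a$, apply Proposition \ref{propagate} with $m>N+r/2$ to each $f^{(i)}$, and sum over $i$. With $T=\la t\ra$ in \eqref{prop1} and $T=1$ in \eqref{prop2}, we obtain
\begin{align*}
|\xi_t(f)|&\le\la t\ra^{r/2}(\la t\ra+\|\log a\|)^Np(f)&&(t\in\R),\\
|\eta_t(f)-\xi_t(f)|&\le e^{-\theta t}\la\log a\ra^Np(f)&&(t\ge0).
\end{align*}
By Proposition \ref{consistent} and \eqref{rays}, the first bound says that $q_{N+r/2}(f_I)\le p(f)$ on $Z_I$. It also applies to $L_uf$, and $(L_uf)_I=L_uf_I$. The second bound is the inequality of Theorem \ref{main}(ii) with $\varepsilon=\theta\varepsilon_I$. So any $\varepsilon<\varepsilon_I$ is admissible, and one value serves for all $I$.

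Now let $f\in C^\infty_{temp,N}(Z)$. By Lemma \ref{cutoff}(ii) and the bound just proved for $N+1$, the limit
$$f_I:=\lim_{R\to\infty}(\varphi_{0,R}f)_I$$
exists in $C^\infty_{temp,N+1+r/2}(Z_I)$. It is independent of $N$ and agrees with the earlier definition on $\cH^\infty$. By the equicontinuity in Lemma \ref{cutoff}(ii), both bounds pass to the limit with the original $N$. This proves (i) and (ii) of Theorem \ref{main}. The map is equivariant because it is so on the dense subspace $C_c^\infty(Z)$. Finally, \eqref{limit} follows from (ii) with $w_I=1$.

\subsection{Eigenfunctions and uniqueness}

\begin{lem}\label{exppoly}
Let $F\in C^\infty_{temp}(Z_I)$ be annihilated by an ideal $\cJ\subset\cZ(\gg)$ of codimension $d$, and let $x\in G$. Then $t\mapsto e^{-t\rho(X)}F(x\exp(tX)\cdot z_{0,I})$ is an exponential polynomial with imaginary exponents, of total multiplicity at most $nd$.
\end{lem}

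\begin{proof}
Let $\delta(s)$ be the determinant of multiplication by $D(s)$ on $\cZ(\gg)/\cJ$. It is monic of degree $nd$. By the Cayley--Hamilton theorem it is a multiple of $D(s)$ in $(\cZ(\gg)/\cJ)[s]$. Lemma \ref{algebra}(i) then gives $\delta(X-\rho(X))\in\cU(\gg)\gh_I+\cU(\gg)\cJ$. So our function is annihilated by $\delta(\partial_t)$. It has polynomial growth on all of $\R$, because $\R X\subset\ga_{Z_I}^-$. Hence only imaginary exponents occur.
\end{proof}

Let $\Phi:C^\infty_{temp}(Z)\to C^\infty_{temp}(Z_I)$ be any continuous equivariant linear map satisfying \eqref{limit}, and let $f\in\cA_{temp}(Z)$. As $\Phi$ commutes with $\cZ(\gg)$, Lemma \ref{exppoly} applies to $\Phi f$. Thus, for each $x\in G$, the function $e^{-t\rho(X)}(\Phi f)(x\exp tX)$ is an exponential polynomial with imaginary exponents. By \eqref{limit}, applied to $L_x^{-1}f$, it differs from $e^{-t\rho(X)}f(x\exp tX)$ by $o(1)$ as $t\to+\infty$.

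The constant term of \cite{dks} has the same two properties \cite[Remark 5.6]{dks}. An exponential polynomial with imaginary exponents which tends to $0$ is zero. So $\Phi f$ is that constant term. In view of Lemma \ref{dense}, this proves the uniqueness in Theorem \ref{main} and the first assertion of (iii).

For the bound in (iii), let $f\in C^\infty_{temp,N}(Z)$ be annihilated by an ideal of codimension $d$. Let $Y,a,t$ be as in \eqref{rays}, and put $e(\tau)=a_\tau^{-\rho}f_I(ga_\tau w_I\cdot z_{0,I})$ with $g\in\Omega$. By (ii),
$$|e(\tau)|\le\la\log a_\tau\ra^Np(f)\qquad(\tau\ge0),$$
with $p$ independent of the ideal. This is the required bound if $t\ge0$. If $t<0$, then by (G4) and Lemma \ref{exppoly} the function $e$ satisfies the scalar version of \eqref{wave}, with $nd$ in place of $n$. With $h=|t|$ we get
$$|e(t)|\le2^{nd}\max_{0\le j<nd}|e(j|t|)|\le C2^{nd}d^N\la Y\ra^Np(f).$$
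The same applies to each $L_uf$. The proof of Theorem \ref{main} is complete.\qed

\subsection{Transitivity}

Let $J\subsetneq S$. The boundary degeneration used in \cite{dkks} is a unimodular real spherical space $G/\underline H_J(\R)$, where $\underline H_J$ is an algebraic group with real Lie algebra $\gh_J$. It is shown there that constant terms of elements of $\cA_{temp}(Z)$ descend to this space. By Lemma \ref{dense}, so does $f_J$ for every tempered $f$. Theorem \ref{main} for $G/\underline H_J(\R)$ then defines $(f_J)_I\in C^\infty_{temp}(Z_I)$ for $I\subsetneq J$.

\begin{prop}
If $I\subsetneq J\subsetneq S$, then $(f_J)_I=f_I$ for all $f\in C^\infty_{temp}(Z)$.
\end{prop}

\begin{proof}
Let $Y\in\ga_I^{--}$. Then $\beta_J(Y)<0$, so $f-f_J=o(e^{t\rho(Y)})$ along $\exp(tY)$ by Theorem \ref{main}(ii). The roots in $J\setminus I$ are negative at $Y$, so the same holds for $f_J-(f_J)_I$. Hence the continuous equivariant map $f\mapsto(f_J)_I$ satisfies \eqref{limit}, and it equals $\CT_I$.
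\end{proof}

\section{Weighted $L^2$-estimates and Schwartz spaces}

In this last section we prove Theorem \ref{hilbert}. The recurrence \eqref{wave} gives the unweighted bound, and Lemma \ref{split} lets us insert the weights.

Let $\Gamma$ be a maximal $1$-separated subset of $\ga_{Z_I}^-$. For $F\in C(Z_I)$ and $T\ge1$ put
$$[F]_T^2=\sum_{w_I\in\cW_I}\ \sum_{Y\in\Gamma,\ \|Y\|\le T}e^{-2\rho(Y)}\int_\Omega|F(g\exp(Y)w_I\cdot z_{0,I})|^2\,dg.$$
For some ball $B$ the sets $B\exp(Y)w_I\cdot z_{0,I}$ cover $Z_I$. We enlarge $\Omega$ to contain $B^3$. Then \eqref{loc2} and (G2) for $Z_I$ give
\begin{equation}\label{norms}
\|F\|_{L^2(Z_I)}\le C\sup_T[F]_T,\qquad\|F\|^2_{L^2_N(Z_I)}\le C\sum_{l\ge0}4^{-lN}[F]^2_{2^l}\quad(N>0).
\end{equation}

\begin{lem}\label{square}
Let $f\in\cH^\infty$, $T\ge1$ and $m\ge r/2$.
\begin{enumerate}
\item[(i)] $[f_I]_T\le C\|f\|_0$.
\item[(ii)] If $f$ vanishes on $Z(0,R)$, then $[f_I]_T\le C(1+R/T)^{-m}\|f\|_k$.
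\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\exp Y=a_t$ as in \eqref{rays}, and let $\gamma=(g,a,w)$ with $w={\bf m}(w_I)$. By Proposition \ref{consistent}, \eqref{wave} and \eqref{basic},
$$e^{-\rho(Y)}f_I(g\exp(Y)w_I\cdot z_{0,I})=\xi^\gamma_t(f)=\sum_{j=1}^n\eta^\gamma_{t+jh}(m_j(h)f)+o(1)$$
as $h\to\infty$, uniformly for $g\in\Omega$ and $\|Y\|\le T$. For large $h$ the points $Y+jhX$ lie in $\ga_Z^-$. By \eqref{loc1} and (G2),
$$\int_\Omega|\eta^\gamma_{t+jh}(m_j(h)f)|^2\,dg\le C\int_{\Omega^3\exp(Y+jhX)w\cdot z_0}|m_j(h)f|^2.$$
For fixed $j$ the points $Y+jhX$ are $1$-separated. By \eqref{cartan}, the domains on the right therefore have bounded overlap, independently of $T$ and $h$. Sum over $Y$ and $w_I$, use $\|m_j(h)f\|_0\le2^n\|f\|_0$, and let $h\to\infty$.

(ii) By (i) we may assume that $R/T$ is large. For $\|Y\|\le T$ we have $|t|+\|\log a\|\le C_1T$ with a fixed $C_1\ge1$, so $f$ vanishes on $Z(\log a,R/2)$. Let $\Pi=\Pi_{R/2,C_1T}$. Apply (i) to $f-\Pi f$, and Lemma \ref{split}(ii) to each of the $O(T^r)$ terms of $[(\Pi f)_I]_T^2$. This gives
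$$[f_I]_T\le C\|f-\Pi f\|_0+CT^{r/2}R^{-m}\|f\|_k\le C(R/T)^{-m}\|f\|_k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
(i) The $L^2$-bound and the case $N=0$ follow from Lemma \ref{square}(i), \eqref{norms} and equivariance.

Let $N>0$ and $f\in C_c^\infty(Z)$, and use \eqref{dyadic} with $x=0$ and $T=1$. The supports of the $f^{(i)}$ have bounded overlap, and $\omega\asymp2^i$ on the $i$-th one. Hence the numbers $e_i=2^{-iN}\|f^{(i)}\|_k$ satisfy $\sum_ie_i^2\le p(f)^2$ for a continuous semi-norm $p$ on $L^2_N(Z)^\infty$. Lemma \ref{square} with $m>\max(N,r/2)$ gives
$$2^{-lN}[f_I]_{2^l}\le C\sum_{i\ge0}2^{(i-l)N}\min\big(1,2^{-(i-l)m}\big)\,e_i.$$
The right side is the convolution of $(e_i)$ with a summable sequence on $\Z$. By Young's inequality and \eqref{norms}, $\|f_I\|_{L^2_N(Z_I)}\le Cp(f)$. Apply this to each $L_uf$, and pass to general $f$ by Lemma \ref{cutoff}(ii).

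(ii) The operator $\iota_I$ is bounded and $G$-equivariant, so it preserves smooth vectors and commutes with $\cU(\gg)$. Let $F\in L^2_{-N}(Z_I)^\infty$. By (i),
$$|(\iota_IF,f)_{L^2(Z)}|\le\|F\|_{L^2_{-N}}\,p(f)\qquad(f\in C_c^\infty(Z)),$$
where $p(f)$ is a finite sum of norms $\|L_vf\|_{L^2_N}$, say with $\deg v\le j$.

There are $u\in\cU(\gg)$ and $\phi_1,\phi_2\in C_c^j(G)$ with $L_{\phi_1}L_u+L_{\phi_2}=1$ on smooth functions: cut off a local fundamental solution of a high power of an invariant elliptic operator on $G$. The adjoints $L_{\phi_i}^*$ preserve $C_c^\infty(Z)$ and satisfy $p(L_{\phi_i}^*f)\le C\|f\|_{L^2_N}$. Therefore
$$|(\iota_IF,f)|\le|(\iota_IL_uF,L_{\phi_1}^*f)|+|(\iota_IF,L_{\phi_2}^*f)|\le C\big(\|L_uF\|_{L^2_{-N}}+\|F\|_{L^2_{-N}}\big)\|f\|_{L^2_N}.$$
By duality this bounds $\|\iota_IF\|_{L^2_{-N}}$. Applying the bound to all left derivatives of $F$ finishes the proof.
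\end{proof}

\end{document}
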